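\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathfrak p}\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\slc}{\mathfrak{sl}(2,\C)}
\newcommand{\Mb}{\overline M}\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}\newcommand{\D}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Log}{Log}

\title[CMC-1 surfaces from arbitrary minimal surfaces]
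{Constant Mean Curvature 1 Surfaces in Hyperbolic Space from Arbitrary Minimal Surfaces of Finite Total Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every non-flat complete minimal surface of finite total curvature in Euclidean 3-space is, after rescaling, the limit of a one-parameter family of complete CMC-1 surfaces of finite total curvature in hyperbolic 3-space. No symmetry, embeddedness or non-degeneracy is assumed. The family keeps the conformal type and any finite group of side-preserving symmetries, and it is irreducible whenever the fundamental group is non-abelian. In particular, every punctured compact Riemann surface carries a complete CMC-1 immersion of finite total curvature.

We also construct families with regular ends. Here the only possible obstructions are square-integrable Jacobi functions, and a controlled number of additional ends removes them.
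\end{abstract}
\maketitle

\section{Introduction}

Surfaces of constant mean curvature one (CMC-1) in the hyperbolic space $H^3(-1)$ have a Weierstrass-type representation \cite{Br}. Their period problem is non-abelian, however, and complete examples of finite total curvature are hard to find. Building on \cite{UY2}, Rossman, Umehara and Yamada \cite[Section 5]{RUY1} deformed a complete minimal surface of finite total curvature into a family of CMC-1 surfaces under three hypotheses: the surface is almost embedded, it is generated by reflecting a disk in planes, and its period problem is non-degenerate. They obtain finite total curvature when the Hopf differential has at most double poles. Their method was later applied to the Costa--Hoffman--Meeks surfaces \cite{CS} and to the Chen--Gackstatter surface \cite{RUY2}.

Other constructions do not start from a given minimal surface. Pacard and Pimentel \cite{PP} glued horospheres. Pirola \cite{Pi} prescribed the monodromy on a punctured compact Riemann surface, but had to remove further points and left completeness open. Alarc\'on, Castro-Infantes and Hidalgo \cite{ACH} found complete CMC-1 immersions of all open Riemann surfaces, with no bound on the total curvature.

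In this paper we remove all three hypotheses of \cite{RUY1}, as well as the condition on the Hopf differential. Let $f_0\colon M\to\R^3$ be any non-flat complete minimal immersion of finite total curvature. We prove that $f_0$ is the limit, as $c\to0$, of complete CMC-$c$ immersions $f_c\colon M\to H^3(-c^2)$ of the same Riemann surface, with uniformly bounded total curvature (Theorem~\ref{main}). They keep any given finite group of side-preserving symmetries. They are irreducible if $\chi(M)<0$, a condition which is also necessary. Rescaling turns them into CMC-1 surfaces.

In this generality one cannot also ask for regular ends (Remark~\ref{irr}), and the surfaces of \cite{RUY1} do have regular ends. We therefore prove a second result, Theorem~\ref{regular}. Let $k$ be the dimension of the space of invariant square-integrable Jacobi functions. If $k=0$, there is a family with regular ends which keeps the topology and the degree of the Gauss map. If $k>0$, there is such a family after $k+1$ orbits of ends are added. If the ends of $f_0$ are embedded, these surfaces have embedded ends and finite total curvature. Again no symmetry is required. The condition $k=0$ is infinitesimal, and we do not claim that it follows from the topological non-degeneracy used in \cite{RUY1}.

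The construction runs as follows. We write $\partial f_0$ as the square of a spinor $s_0$, and we allow nearby spinors $s$ to have extra poles. In Section~\ref{lin} we show by duality that enough poles make the linearized period map surjective. In Section~\ref{rep} we set up a non-abelian period map which is equivariant and remains analytic at $c=0$. In Section~\ref{ftc} we look for the null curve in the form
\[
 F=\Phi\Psi^{-1},\qquad \Psi^{-1}d\Psi=c\,a,\qquad \Phi^{-1}d\Phi=c\,(a+ss^\perp dz).
\]
Here $\Phi$ is single-valued, while $\Psi$ has unitary monodromy and only logarithmic singularities. The latter property gives finite total curvature. A transversality condition on the extra poles prevents branch points. Section~\ref{reg} treats regular ends, and the appendix supplies the lemma needed for irreducibility.

Several ingredients are borrowed. The deformation in $c$ comes from \cite{UY2,RUY1}, the use of flat unitary bundles from \cite{Pi}, and the spinor representation is as in \cite{KS}. Controlling periods by extra poles is familiar for minimal surfaces \cite{AL}. The link between Jacobi functions and null curves with the same Gauss map is due to Montiel--Ros \cite{MR} and Ejiri--Kotani \cite{EK}. Non-degeneracy in terms of Jacobi functions appears in \cite{KMP,PR,PP}, and ends are added by small necks in \cite{Ya,PP}.

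\section{Preliminaries}

We identify $\R^3$ with the space $\p$ of traceless Hermitian $2\times2$ matrices, with $|X|^2=\frac12\tr X^2$. Then $\slc=\p\oplus\su$, and $X^h$ denotes the component in $\p$. The map $X\mapsto c^{-1}\exp(cX)$ gives normal coordinates on
\[
 H^3(-c^2)=\{c^{-1}AA^*\,;\,A\in SL(2,\C)\}.
\]
In these coordinates $O(3)$ acts by isometries, and the metric tends to the Euclidean one as $c\to0$. For $\xi,\zeta\in\C^2$ put $\ip\xi\zeta=\det(\xi,\zeta)$, and let $\xi^\perp$ be the row vector $\ip{\cdot}{\xi}$. Then
\begin{equation}\label{sym}
 \tr(Y\xi\zeta^\perp)=\ip{Y\xi}{\zeta}=\ip{Y\zeta}{\xi}\qquad(Y\in\slc).
\end{equation}

Let $F$ be a holomorphic map from the universal cover of a Riemann surface to $SL(2,\C)$, with $F^{-1}dF=c\,\sigma\sigma^\perp dz$ locally and $\sigma$ nowhere zero. By \cite{Br}, $f=c^{-1}FF^*$ is a conformal CMC-$c$ immersion with metric $ds^2=|\sigma|^4|dz|^2$. Moreover $(-K)ds^2$ is the pull-back of the round metric by the secondary Gauss map $g=\sigma_1/\sigma_2$. If the monodromy of $F$ is right multiplication by elements of $SU(2)$, then $f$ is single-valued. It is \emph{irreducible} if these elements do not all commute.

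Write $dF\,F^{-1}=c\,\sigma^\#\sigma^{\#\perp}dz$. The hyperbolic Gauss map is $G_f=\sigma^\#_1/\sigma^\#_2$, and the Hopf differential is $Q_f=\pm\ip{\sigma^\#}{\sigma_z^\#}dz^2$. An end is \emph{regular} if $G_f$ extends meromorphically across it. We use three known facts.
\begin{itemize}
\item[(F1)] $ds^2$ is complete if and only if $|\sigma^\#|^4|dz|^2$ is complete (\cite{UY3,Yu}; see \cite[Section 1]{RUY2}).
\item[(F2)] A complete CMC-$c$ surface $\Sigma$ with $n$ ends, all regular, satisfies $2\deg G_f\ge n-\chi(\Sigma)$. Equality holds if and only if all ends are embedded \cite{UY3}.
\item[(F3)] The Schwarzian derivatives satisfy $S(g)-S(G_f)=2cQ_f$ \cite{UY1}.
\end{itemize}

Throughout, $f_0\colon M\to\p$ is a non-flat complete conformal minimal immersion of finite total curvature, with Gauss map $G$. By Osserman's theorem $M=\Mb\setminus E$, where $\Mb$ is compact and $E=\{e_1,\dots,e_r\}$. We also regard $E$ as a reduced divisor. We have $df_0=\alpha+\alpha^*$, where $\alpha=\partial f_0$ is meromorphic, has no zeros, and has polar divisor
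\[
 D=\sum(m_j+1)e_j,\qquad m_j\ge1,\qquad 2\deg G=\deg D-\chi(\Mb).
\]
The end $e_j$ is embedded if and only if $m_j=1$ \cite{JM}. Locally on $M$ we have $\alpha=vv^\perp dz$, with $v$ holomorphic and unique up to sign. The unit normal is $N=2vv^*/|v|^2-I$.

We fix a finite, possibly trivial, group $\Gamma$ of diffeomorphisms of $M$ such that
\[
 f_0\circ\gamma=A_\gamma f_0,\qquad N\circ\gamma=A_\gamma N\qquad(A_\gamma\in O(3)).
\]
Up to a translation, this is an arbitrary finite group of symmetries preserving the two sides of the surface. The reflection groups of \cite{RUY1} are of this kind. A symmetry exchanging the sides cannot survive when the mean curvature becomes non-zero.

\begin{definition}
A \emph{deformation of $f_0$} on an invariant open set $M'\subset M$ is a family of complete CMC-$c$ immersions $f_c\colon M'\to H^3(-c^2)$, $0<|c|<\varepsilon$, with the following properties in normal coordinates: $f_c\circ\gamma=A_\gamma f_c$ for $\gamma\in\Gamma$; $f_c$ is real-analytic in $c$; and $f_c\to f_0$ smoothly on compact sets as $c\to0$.
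\end{definition}

If $\det A_\gamma=1$, then $\gamma$ is holomorphic and $A_\gamma$ is conjugation by some $U_\gamma\in SU(2)$. Otherwise $\gamma$ is anti-holomorphic, and the same holds with $U_\gamma$ an element of $SU(2)$ composed with complex conjugation. Put $\hat\gamma X=U_\gamma XU_\gamma^{-1}$. This defines an action on $\slc$ and on $SL(2,\C)$ which commutes with $X\mapsto X^*$. On $\su$ it is the rotation $(\det A_\gamma)A_\gamma$. A matrix-valued function or form $b$ is called \emph{invariant} if $\gamma^*b=\hat\gamma b$ for all $\gamma$. For instance, $\alpha$ is invariant.

The vectors $v$ span a holomorphic line bundle $\cL\subset\Mb\times\C^2$. Let $\cS=\Hom(\cL,\C^2)$, and let $s_0$ be the inclusion, a nowhere vanishing section of $\cS$. Since $U_\gamma$ is unique up to sign and carries $\cL_q$ to $\cL_{\gamma q}$, the group $\Gamma$ acts on $\cS$ by conjugation and fixes $s_0$. In a coordinate $z$ on $M$ we represent a section $s$ by the $\C^2$-valued function $s(v)$, again written $s$. Thus $s_0$ is represented by $v$, and these functions transform as half-forms.

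\section{The linearized period problem}\label{lin}

Let $Z$ be an invariant effective divisor on $\Mb$, and put $M'=M\setminus\supp Z$. Sections of $\cS(Z)$ are taken of Sobolev class $W^{3,2}$ on $\Mb$, and $\cS(Z)$-valued $(0,1)$-forms of class $W^{2,2}$. For such a section $s$ and a smooth Beltrami differential $\mu$ with compact support in $M'$, set
\[
 \beta(\mu,s)=ss^\perp(dz+\mu\,d\bar z),\qquad
 \D_\mu s=s_{\bar z}-\mu s_z-\tfrac12\mu_zs .
\]
These define a global $1$-form and a global $\cS(Z)$-valued $(0,1)$-form, and both constructions commute with $\Gamma$. We have $\beta(0,s_0)=\alpha$, $\beta\wedge\beta=0$ and
\begin{equation}\label{closed}
 d\beta=\bigl((\D_\mu s)s^\perp+s(\D_\mu s)^\perp\bigr)\,d\bar z\wedge dz .
\end{equation}
The linearizations at $(0,s_0)$ in the direction $(\mu,t)$ are
\[
 \dot\beta(\mu,t)=(vt^\perp+tv^\perp)\,dz+\mu\,vv^\perp d\bar z,\qquad
 \dot\D(\mu,t)=t_{\bar z}-\mu v_z-\tfrac12\mu_zv .
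\]
If $\dot\D=0$, then $\dot\beta$ is closed on $M'$. A section $t$ which is holomorphic near $e\in\supp Z$ is called \emph{transversal at $e$} if the section $\ip{s_0}{t}$ of $\cL^{-2}$ has a pole of order exactly $\ord_eZ$.

\begin{definition}
Let $\mathcal B$ be a finite-dimensional real space of invariant Beltrami differentials as above. The pair $(Z,\mathcal B)$ is \emph{admissible} if the following hold, where $\mu$ ranges over $\mathcal B$ and $t$ over the invariant sections of $\cS(Z)$.
\begin{itemize}
\item[(A1)] $\dot\D$ is onto the invariant $\cS(Z)$-valued $(0,1)$-forms.
\item[(A2)] $[\dot\beta]^h$ maps $\ker\dot\D$ onto $H^1(M';\p)^\Gamma$.
\item[(A3)] For each $e\in\supp Z$ there is $(\mu,t)\in\ker\dot\D$ with $[\dot\beta]^h=0$ and $t$ transversal at $e$.
\end{itemize}
\end{definition}

Let $O\subset M'$ be an invariant open set, possibly empty, and let $\mathfrak k$ be $\su$ or $\slc$. Fix a $\Gamma$-stable space $\mathcal H$ of closed compactly supported $\mathfrak k$-valued $1$-forms which maps isomorphically onto $H^1_c(M';\mathfrak k)$. Consider pairs $(\varphi,\eta)$, where $\eta\in\mathcal H$ and $\varphi$ is a smooth section of $\cS(-D-Z)$ with
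\begin{equation}\label{ob1}
 \bar\partial\varphi=-\eta^{0,1}s_0\quad\text{on }\Mb .
\end{equation}
If $Y$ is a local $\mathfrak k$-valued primitive of $\eta$, then $w=\varphi+Yv$ is holomorphic. We call the pair an \emph{obstruction} if either $O=\emptyset$ or
\begin{equation}\label{ob2}
 \ip{w}{v_z}=\ip{w_z}{v}\quad\text{on }M'.
\end{equation}
By \eqref{sym}, this condition does not depend on the choice of $Y$.

\begin{lemma}\label{dual}
If $(0,0)$ is the only invariant obstruction, then \textup{(A1)} and \textup{(A2)} hold for some $\mathcal B$ whose elements are supported in $O$. If $\mathfrak k=\slc$, then moreover $[\dot\beta]$ maps $\ker\dot\D$ onto $H^1(M';\slc)^\Gamma$.
\end{lemma}

\begin{proof}
For $\mu$ compactly supported in $O$, consider the equivariant operator
\[
 T(\mu,t)=\Bigl(\dot\D(\mu,t),\ \eta\mapsto\operatorname{Im}\int\tr(\eta\wedge\dot\beta)\Bigr),
\]
whose second component lies in $\mathcal H^*$. Since $\bar\partial$ is Fredholm, the range is closed and of finite codimension. By Poincar\'e duality, it suffices to show that $T$ is onto between the invariant parts. Finitely many $\mu$ then suffice.

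Suppose it is not. By averaging, a non-zero invariant functional annihilates the whole range. The bundle $\cS(-D-Z)$ is dual to $\cS(Z)$ under the pairing $\ip\varphi t\,dz$. So there are an invariant distributional section $\varphi$ of $\cS(-D-Z)$ and an invariant $\eta\in\mathcal H$, not both zero, with
\[
 \operatorname{Im}\int\Bigl(-2\ip{\varphi}{\dot\D(\mu,t)}\,d\bar z\wedge dz+\tr(\eta\wedge\dot\beta)\Bigr)=0
\]
for all $(\mu,t)$. The integral is complex linear in $(\mu,t)$, so it vanishes itself. By \eqref{sym},
\[
 \tr(\eta\wedge\dot\beta)=\bigl(2\ip{Y_{\bar z}v}{t}-\mu\ip{Y_zv}{v}\bigr)\,d\bar z\wedge dz .
\]
Varying $t$ gives \eqref{ob1}, so $\varphi$ is smooth. Varying $\mu$ shows that
\[
 \ip{\varphi}{v_z}-\ip{\varphi_z}{v}-\ip{Y_zv}{v}=\ip{w}{v_z}-\ip{w_z}{v}
\]
vanishes on $O$. This is the coefficient of a holomorphic quadratic differential on $M'$, so \eqref{ob2} holds if $O\ne\emptyset$. We have found a non-zero invariant obstruction.
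\end{proof}

\begin{proposition}\label{large}
There is an invariant effective divisor $Z$ with support $E$ such that $(Z,\{0\})$ is admissible and $[\dot\beta]$ maps $\ker\dot\D$ onto $H^1(M;\slc)^\Gamma$.
\end{proposition}

\begin{proof}
Take $O=\emptyset$ and $\mathfrak k=\slc$. The obstructions for $Z=nE$ form finite-dimensional spaces which decrease with $n$. Hence they are the same for all $n\ge n_0$, for some $n_0$.

For an obstruction in this common space, $\varphi$ is holomorphic near the ends and vanishes there to infinite order. So $\varphi=0$ near the ends. On the universal cover, choose a primitive $Y$ which vanishes on one lifted neighborhood of an end. Then $w=0$ there, hence everywhere, and $\varphi=-Yv$. Since $G$ is non-constant, a constant matrix which annihilates $v$ on an open set is zero. Therefore $Y$ has no periods, and it vanishes near every end. Thus $\eta=0$, $Y=0$ and $\varphi=0$. By Lemma~\ref{dual}, all assertions except (A3) hold for every invariant $Z\ge n_0E$.

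Consider the fiber at $e_j$ of the line bundle $(\cS/\C s_0)(ne_j)$. The holomorphic elements of the stabilizer of $e_j$ form a cyclic group acting faithfully on $T_{e_j}\Mb$. So they act trivially on this fiber for all $n$ in a suitable residue class. The other elements of the stabilizer, if any, then all act by one anti-linear involution, which fixes a non-zero vector.

Choose such integers $n_j>n_0$, constant on orbits, and let $Z=\sum n_je_j$. Extending the fixed vectors and averaging gives an invariant section $t_1$ of $\cS(Z)$ which is holomorphic near each end and transversal there. By (A1) and (A2) for $Z-E$, there is an invariant section $t_2$ of $\cS(Z-E)$ such that $t=t_1+t_2$ is holomorphic and $[\dot\beta(0,t)]^h=0$. This $t$ is still transversal at each end.
\end{proof}

A \emph{Jacobi function} is a real solution of $\Delta u=2Ku$, that is, of
\begin{equation}\label{jac}
 u_{z\bar z}+\tfrac12\Lambda u=0,\qquad \Lambda=4|G_z|^2(1+|G|^2)^{-2}.
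\end{equation}
The components of $N$ are Jacobi functions. Let $\mathcal J$ be the space of $\Gamma$-invariant Jacobi functions in $L^2(M)$, and put $k=\dim\mathcal J$.

In a coordinate centered at $e_j$, the area form is comparable to $|z|^{-2m_j-2}|dz|^2$. Interior estimates on disks of radius $|z|/2$ therefore give $u=o(|z|^{m_j})$ for $u\in\mathcal J$. So $u$ extends to a real-analytic solution of \eqref{jac} on $\Mb$, and
\begin{equation}\label{decay}
 u=O(|z|^{m_j+1})\quad\text{at each }e_j .
\end{equation}
Conversely, \eqref{decay} implies square-integrability. In particular $k$ is finite.

\begin{proposition}\label{points}
Let $P$ be empty if $k=0$, and a generic union of $k+1$ free $\Gamma$-orbits in $M$ if $k>0$. Then $(P,\mathcal B)$ is admissible for some $\mathcal B$.
\end{proposition}

\begin{proof}
If $u_1,\dots,u_k$ is a basis of $\mathcal J$, then $\det(u_i(q_j))$ is a non-zero real-analytic function on $M^k$. So for generic $P$, no non-zero element of $\mathcal J$ vanishes on $k$ of the orbits. Let $Z$ be $P$, or $P$ minus one orbit. Take $O=M\setminus P$ and $\mathfrak k=\su$, and let $(\varphi,\eta)$ be an invariant obstruction.

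Where $\ip{v}{v_z}\ne0$, define a holomorphic matrix $X$ by $Xv=w$ and $Xv_z=w_z$. Then $X_zv=0$, and $\tr X=0$ by \eqref{ob2}. Hence the function $\psi=v^*w/|v|^2=\frac12\tr(XN)$ satisfies
\begin{equation}\label{dpsi}
 d\psi=\tfrac12\tr(X\,dN),\qquad \psi_{z\bar z}=\tfrac12\tr(XN_{z\bar z})=-\tfrac12\Lambda\psi .
\end{equation}
Since $Y$ is anti-Hermitian,
\[
 u:=\operatorname{Re}\psi=\operatorname{Re}(v^*\varphi)/|v|^2 .
\]
This function is globally defined, smooth on $M$ and invariant. By \eqref{dpsi} and continuity it is a Jacobi function. As $\varphi$ is a section of $\cS(-D-Z)$, the function $u$ satisfies \eqref{decay} and vanishes on $Z$. Therefore $u=0$.

By \eqref{dpsi}, $X^h$ is now orthogonal to $N$ and to its derivatives, so $X^h=0$. Being holomorphic, $X$ is a constant in $\su$, and $w=Xv$ extends across the zeros of $\ip v{v_z}$. So locally $\varphi=-Y_1v$, where $Y_1=Y-X$ is an $\su$-valued primitive of $\eta$. In operator norm, $|Y_1v|=|Y_1||v|$. Hence $Y_1$ is determined by $\varphi$ and is globally defined on $M'$. Near the ends and near $Z$ it is constant and tends to zero, so it has compact support. Thus $\eta=0$, $Y_1=0$ and $\varphi=0$.

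By Lemma~\ref{dual}, (A1) and (A2) hold for each of these divisors $Z$. We let $\mathcal B$ be the sum of the spaces so obtained.

To prove (A3) at $q\in P$, let $P'=P\setminus\Gamma q$. Take a coordinate centered at $q$, and put $\xi=(-\bar v_2,\bar v_1)^t$, evaluated at $q$. At $q$ we have $\ip v\xi=|v|^2$ and $v\xi^\perp+\xi v^\perp=|v|^2N$. Cut off $\xi/z$ and sum over $\Gamma$. This gives an invariant section $t_1$ which is transversal at $q$.

By (A1) for $P'$, there is $(\mu,t_2)$, with $t_2$ a section of $\cS(P')$, such that $\dot\D(\mu,t_1+t_2)=0$. The residues of $\dot\beta(\mu,t_1+t_2)$ on $\Gamma q$ are Hermitian, so its periods around these points lie in $\su$. Thus $[\dot\beta]^h$ comes from $H^1(M\setminus P';\p)^\Gamma$, and it can be cancelled by (A2) for $P'$. Neither correction affects transversality at $q$.
\end{proof}

\section{A representation of the fundamental groupoid}\label{rep}

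Since $\Gamma$ need not fix a point, we take a whole orbit $B\subset M'$ as the set of base points. Put $H=H^1(M',B;\slc)$. For $x\colon B\to\p$, let $\delta x\in H$ assign the value $x(q')-x(q)$ to a path from $q$ to $q'$. The classes $\delta x$ with $x$ invariant form the kernel of the surjection
\begin{equation}\label{exact}
 H^1(M',B;\p)^\Gamma\longrightarrow H^1(M';\p)^\Gamma .
\end{equation}
For $x_0=\frac12f_0|_B$ we have $[\alpha]^h=\delta x_0$.

Let $b$ be an $\slc$-valued $1$-form on $M'$. If $db+c\,b\wedge b=0$, let $\Psi_{c,b,x}$ be the solution of $\Psi^{-1}d\Psi=cb$ on the universal cover which equals $\exp(cx)$ at one fixed point over $B$.

\begin{lemma}\label{per}
There is a real-analytic $H$-valued map $\Per(c,b,x)$, defined for small $c$, locally uniformly in $(b,x)$, with the following properties. Suppose that $db+c\,b\wedge b=0$ and that $b$ and $x$ are invariant, and write $\Psi=\Psi_{c,b,x}$.
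\begin{enumerate}
\item $\Per(c,b,x)\in H^\Gamma$, and it equals $[b]-\delta x$ if $c=0$.
\item If $\Per(c,b,x)=0$, then $\Psi$ is single-valued and invariant.
\item If $\Per(c,b,x)^h=0$, then the monodromy of $\Psi$ is left multiplication by elements of $SU(2)$, and $\Psi^*\Psi$ is single-valued and invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
The groupoid $\pi_1(M',B)$ is free on finitely many smooth paths. So its representations in $SL(2,\C)$ form a manifold $\mathcal R$, whose tangent space at the trivial representation is $H$. The group $\Gamma$ and the involution $\rho\mapsto(\rho^*)^{-1}$ generate a finite group acting on $\mathcal R$ and fixing this point. Taking logarithms on the generators gives a chart with values in $H$. Averaging it over the finite group, as in Bochner's linearization theorem, gives an equivariant real-analytic chart $\Log$ whose differential is the identity.

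For a generating path $\ell$ from $q$ to $q'$, solve $\Psi^{-1}d\Psi=cb$ along $\ell$ and put
\[
 \rho(\ell)=\exp(cx(q))\,\Psi(q)^{-1}\Psi(q')\exp(-cx(q')).
\]
This defines $\rho\in\mathcal R$, depending analytically on $c$, on $x$, and on $b$ in the uniform norm along the generators. It is trivial for $c=0$. So $\Per=c^{-1}\Log\rho$ is analytic.

If $db+c\,b\wedge b=0$, the formula for $\rho(\ell)$ holds for every path. Then $\rho$ is fixed by $\Gamma$ when $b$ and $x$ are invariant, and (1) follows. In case (2), $\rho$ is trivial, and in case (3) it is unitary. So $\Psi\exp(-cx)$ is the identity, respectively unitary, at every point over $B$. The translates of $\Psi$ by deck transformations and by lifts of elements of $\Gamma$ solve the same equation and have the same property. Hence they differ from $\Psi$ by a constant left factor which is the identity, respectively unitary.
\end{proof}

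The next lemma keeps branch points from appearing near the extra poles.

\begin{lemma}\label{curve}
Let $\mathcal M$ be a germ of a finite-dimensional real-analytic manifold. Suppose it carries an analytic function $c$ and an analytic family $s$ of sections of $\cS(Z)$, holomorphic on a fixed neighborhood of $\supp Z$. Assume that $c=0$, $dc\neq0$ and $s=s_0$ at the base point. Assume also that for each $e\in\supp Z$ some tangent vector has $\dot c=0$ and $\dot s$ transversal at $e$. Let $\Xi\not\equiv0$ be an analytic, possibly matrix-valued, function on $\mathcal M$.

Then there is an analytic curve through the base point, parametrized by $c$, such that for small $c\ne0$ we have $\Xi\ne0$ and $s$ has no zeros as a section of $\cS(Z)$.
\end{lemma}

\begin{proof}
Take coordinates $(c,y)$ centered at the base point, and consider the lines $y=cy_1$. Let $t=ds/dc$ at $c=0$. The leading coefficient of $\ip{s_0}{t}$ at $e$ is a non-constant affine function of $y_1$. The lowest homogeneous part of $\Xi$, evaluated at $(1,y_1)$, is a non-zero polynomial. Choose $y_1$ so that none of these vanishes. Then $\Xi\ne0$ for small $c\ne0$.

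Let $n=\ord_eZ$. On a fixed small disk around $e$,
\[
 \ip{s_0}{z^ns}=c\,\bigl(\ip{s_0}{z^nt}+O(c)\bigr)\ne0 .
\]
Outside these disks $s$ is uniformly close to $s_0$.
\end{proof}

\section{CMC-1 surfaces of finite total curvature}\label{ftc}

In this section $Z=\sum n_je_j$ is the divisor of Proposition~\ref{large}, so $M'=M$. We write $\beta(s)=\beta(0,s)$. By a \emph{logarithmic form} we mean an $\slc$-valued $1$-form on $M$ which is holomorphic near the ends, with at most simple poles there.

\begin{proposition}\label{solve}
There are invariant logarithmic forms $a$, invariant sections $s$ of $\cS(Z)$ and invariant maps $x\colon B\to\p$, depending analytically on small $c$, such that
\begin{gather}
 da+c\,a\wedge a=0,\qquad \bar\partial s+c\,a^{0,1}s=0,\label{pde}\\
 \Per(c,a,0)^h=0,\qquad \Per(c,a+\beta(s),x)=0.\label{mon}
\end{gather}
At $c=0$ we have $s=s_0$ and $x=x_0$. For $c\ne0$ the section $s$ has no zeros, and if $\chi(M)<0$, the monodromy of $\Psi_{c,a,0}$ is non-abelian.
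\end{proposition}

\begin{proof}
\emph{Step I.} Near an end, a closed form differs from a constant matrix times $dz/z$ by an exact form. Cutting off primitives and averaging, we represent a basis of $H^\Gamma$ by closed invariant logarithmic forms. Let $\mathcal A$ be the real span of their $(0,1)$-parts, which have compact support. Let $a_0$ be the combination of these forms with $[a_0]=\delta x_0-[\alpha]$. Then $[a_0]^h=0$.

Let $\Omega$ be the canonical bundle of $\Mb$. The unknowns are $c$, $s$, $x$ and $a=a'+a''$, where $a''\in\mathcal A$ and $a'$ is an invariant $W^{3,2}$ section of $\Omega(E)\otimes\slc$. The base point $(0,s_0,x_0,a_0)$ solves \eqref{pde} and \eqref{mon}.

The left-hand sides of \eqref{pde} are polynomial maps into spaces of invariant $W^{2,2}$ sections. Their linearization with $c=0$ fixed is $(\dot a,t)\mapsto(d\dot a,\bar\partial t)$. It has finite-dimensional kernel, and it is onto by $H^1(\Mb,\Omega(E))=0$ and (A1). So near the base point the solutions of \eqref{pde} form a finite-dimensional real-analytic manifold $\mathcal N$, on which $dc\ne0$.

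The equations \eqref{pde} are linear and elliptic, first in $a'$ and then in $s$. Hence the solutions are smooth, and convergence in $\mathcal N$ is smooth convergence. Near the ends $a''=0$, so $a$ is logarithmic and $s$ is holomorphic there.

\emph{Step II.} On $\mathcal N$ put $\Psi=\Psi_{c,a,0}$. By \eqref{pde}, $\Psi s$ is holomorphic, so $\Psi\beta\Psi^{-1}=(\Psi s)(\Psi s)^\perp dz$ is closed. This means that $d\beta+c(a\wedge\beta+\beta\wedge a)=0$. Hence $b=a+\beta$ also satisfies $db+c\,b\wedge b=0$.

By Lemma~\ref{per}, the left-hand sides of \eqref{mon} define an analytic map from $\mathcal N$ to $H^1(M,B;\p)^\Gamma\times H^\Gamma$. Its linearization with $c=0$ fixed is
\[
 (\dot a,t,\dot x)\longmapsto\bigl([\dot a]^h,\ [\dot a]+[\dot\beta]-\delta\dot x\bigr).
\]
This is onto. Indeed, given $(p_1,p_2)$, use (A2) and \eqref{exact} to solve $[\dot\beta]^h-\delta\dot x=p_2^h-p_1$, and then choose a closed $\dot a$ with $[\dot a]=p_2-[\dot\beta]+\delta\dot x$. So \eqref{mon} defines a submanifold $\mathcal M\subset\mathcal N$ on which $dc\ne0$.

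The same computation shows that every holomorphic invariant $t$ with $[\dot\beta]^h=0$ in $H^1(M;\p)$ occurs in a tangent vector of $\mathcal M\cap\{c=0\}$. For this vector $[\dot a]=-[\dot\beta]$ in $H^1(M;\slc)$. By (A3), the hypothesis on tangent vectors in Lemma~\ref{curve} holds. By the last assertion of Proposition~\ref{large}, the map
\begin{equation}\label{flux}
 \mathcal M\cap\{c=0\}\longrightarrow H^1(M;\su)^\Gamma,\qquad (s,x,a)\longmapsto[a],
\end{equation}
is a submersion at the base point.

\emph{Step III.} If $\chi(M)\ge0$, put $\Xi=1$. If $\chi(M)<0$, Lemma~\ref{app} in the appendix provides loops $\tau_1,\tau_2$ and a class in $H^1(M;\su)^\Gamma$ whose values on them do not commute. Write the monodromy of $\Psi$ along $\tau_i$ as $\exp(cX_i)$, with $X_i$ analytic on $\mathcal M$, and put $\Xi=[X_1,X_2]$. For $c=0$ we have $X_i=\int_{\tau_i}a$. Since \eqref{flux} is a submersion, $\Xi\not\equiv0$. Where $c\ne0$ is small and $\Xi\ne0$, the two monodromy matrices do not commute. Lemma~\ref{curve} now gives the required family.
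\end{proof}

For this family and $c\ne0$, put
\[
 \Psi=\Psi_{c,a,0},\qquad \Phi=\Psi_{c,a+\beta,x},\qquad F=\Phi\Psi^{-1}.
\]
Then
\[
 F^{-1}dF=c\,\Psi\beta\Psi^{-1}=c\,(\Psi s)(\Psi s)^\perp dz ,
\]
so $F$ is a holomorphic null immersion. By Lemma~\ref{per}, its monodromy is unitary, and $FF^*=\Phi(\Psi^*\Psi)^{-1}\Phi^*$ is single-valued and invariant. Thus $f_c=c^{-1}FF^*$ is an equivariant conformal CMC-$c$ immersion of $M$. It is irreducible if $\chi(M)<0$. Let $q\in B$ lie under the fixed point used to normalize $\Psi$ and $\Phi$. On compact sets, with all derivatives,
\[
 F=I+c\Bigl(x_0(q)+\int_q\alpha\Bigr)+o(c),\qquad FF^*=I+cf_0+o(c).
\]
So $f_c\to f_0$ in normal coordinates.

It remains to examine an end $e_j$, with a coordinate $z$ centered there. The equation for $\Psi$ has a simple pole with residue $cR$, where $R$ stays bounded. For small $c$ it is non-resonant, so $\Psi=Cz^{cR}\Theta(z)$, with $C$ constant and $\Theta$ holomorphic and invertible at $0$. The monodromy $\exp(2\pi i\,cCRC^{-1})$ is unitary and the eigenvalues of $cR$ are small. Hence $cCRC^{-1}$ is Hermitian. After changing $\Theta$ by a constant factor,
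\[
 \Psi=U\operatorname{diag}(z^\lambda,z^{-\lambda})\,\Theta(z),\qquad U\in SU(2),\quad \lambda\in\R,\quad\lambda=O(c).
\]
Since $s$ has no zeros, $\beta=z^{-d_j}\hat s\hat s^\perp dz$, where $d_j=m_j+1+2n_j$ and $\hat s$ is holomorphic with $\hat s(0)\ne0$. Writing $\Theta\hat s=(h_1,h_2)^t$, we find
\[
 ds=|z|^{-d_j}\bigl(|z|^{2\lambda}|h_1|^2+|z|^{-2\lambda}|h_2|^2\bigr)|dz|.
\]
The factor of $|dz|$ is asymptotic to a positive multiple of $|z|^{\kappa_j-d_j}$, where $\kappa_j=\pm2\lambda$. Its logarithmic derivative with respect to $\log|z|$ tends to $\kappa_j-d_j$. Since $d_j\ge2$ and $\kappa_j=O(c)$, the end is complete. The Gauss--Bonnet formula on the complement of shrinking disks around the ends gives
\[
 \int_M(-K)\,dA=2\pi\Bigl(\sum_j(d_j-\kappa_j)-\chi(\Mb)\Bigr)=4\pi(\deg G+\deg Z)+O(c).
\]
We have proved our main result.

\begin{theorem}\label{main}
Let $f_0\colon M\to\R^3$ be a non-flat complete conformal minimal immersion of finite total curvature, and let $\Gamma$ be a finite group of side-preserving symmetries. Then $f_0$ has a deformation by complete $\Gamma$-equivariant CMC-$c$ immersions $f_c\colon M\to H^3(-c^2)$, $0<|c|<\varepsilon$, with the following properties.
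\begin{enumerate}
\item Each $f_c$ is conformal for the complex structure of $M$.
\item The total curvature of $f_c$ is finite and bounded independently of $c$.
\item If $\chi(M)<0$, then $f_c$ is irreducible.
\end{enumerate}
Multiplying distances by $|c|$ gives a one-parameter family of complete CMC-1 surfaces of finite total curvature in $H^3(-1)$.
\end{theorem}

\begin{remark}\label{irr}
Regular ends cannot be added to these conclusions. At a regular end of finite total curvature, (F3) shows that the Hopf differential has at most a double pole. This property passes to locally uniform limits on $M$, and it fails for Enneper's surface.
\end{remark}

\subsection{Surfaces without reflections, and degenerate surfaces}
The theorem applies to Traizet's embedded surface with no symmetries \cite{Tr}. It also applies to Sato's Enneper-type surfaces of every genus, for which non-degeneracy is left open in \cite[Section 5.4]{RUY1}.

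\subsection{Prescribed conformal type}
Let $\Mb$ be a compact Riemann surface and $E$ a non-empty finite subset. By \cite{AL}, every conformal minimal immersion of a closed disk in $\Mb\setminus E$ is a uniform limit of complete conformal minimal immersions $\Mb\setminus E\to\R^3$ of finite total curvature. Approximating a piece of a catenoid gives a non-flat one. Theorem~\ref{main} then yields:

\begin{corollary}
Every compact Riemann surface with a non-empty finite set removed admits a complete conformal CMC-1 immersion into $H^3(-1)$ of finite total curvature. It can be chosen irreducible unless the surface is $\C$ or $\C\setminus\{0\}$.
\end{corollary}

\section{CMC-1 surfaces with regular ends}\label{reg}

We now prescribe $dF\,F^{-1}$ instead of $F^{-1}dF$, as is done in \cite{RUY1}.

\begin{proposition}\label{dualdef}
Let $(Z,\mathcal B)$ be admissible. Then $f_0$ has a deformation $f_c=c^{-1}FF^*$ on $M'$, conformal for complex structures given by $\mu_c\in\mathcal B$ with $\mu_c\to0$, such that $dF\,F^{-1}$ is meromorphic with polar divisor $D+2Z$. All ends are regular, and the hyperbolic Gauss map has degree $\deg G+\deg Z$.
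\end{proposition}

\begin{proof}
For $\mu\in\mathcal B$ and invariant $s$ and $x$, consider
\[
 \D_\mu s=0,\qquad \Per(-c,\beta(\mu,s),x)^h=0
\]
near $(c,\mu,s,x)=(0,0,s_0,x_0)$. By (A1), the first equation defines a finite-dimensional real-analytic manifold. Its points are smooth by elliptic regularity. On it $\beta$ is closed by \eqref{closed}, and $\beta\wedge\beta=0$, so Lemma~\ref{per} applies.

The linearization of the second equation with $c=0$ fixed is $[\dot\beta]^h-\delta\dot x$. It is onto by (A2) and \eqref{exact}. By (A3) and Lemma~\ref{curve}, there is an analytic curve of solutions, parametrized by $c$, along which $s$ has no zeros for $c\neq0$.

Put $F=(\Psi_{-c,\beta,x})^{-1}$. Then $dF\,F^{-1}=c\beta$. This form is null, nowhere zero, and of type $(1,0)$ for the complex structure defined by $\mu$. It is closed, hence holomorphic, and its polar divisor is $D+2Z$. By Lemma~\ref{per}, $FF^*$ is single-valued and invariant. As in Section~\ref{ftc}, $FF^*=I+cf_0+o(c)$. Completeness follows from (F1). The hyperbolic Gauss map is the image line of $\beta$, so it is meromorphic, and twice its degree is $\deg(D+2Z)-\chi(\Mb)$.
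\end{proof}

\begin{theorem}\label{regular}
Let $f_0$ and $\Gamma$ be as in Theorem~\ref{main}, and let $k$ be the dimension of the space of $\Gamma$-invariant Jacobi functions in $L^2(M)$. Let $P$ be empty if $k=0$, and a generic union of $k+1$ free $\Gamma$-orbits in $M$ if $k>0$. Then $f_0$ has a deformation $f_c$ on $M\setminus P$ with the following properties.
\begin{enumerate}
\item All ends of $f_c$ are regular, and its hyperbolic Gauss map has degree $\deg G+\#P$.
\item If the ends of $f_0$ are embedded, then $f_c$ has embedded ends and finite total curvature.
\item If the flux vectors of $f_0$ span at least a plane, then $f_c$ is irreducible.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{points} and \ref{dualdef} give the deformation and (1).

In case (2), all poles of $dF\,F^{-1}$ are double. So equality holds in (F2), and the ends are embedded. At an end $\sigma^\#=\hat s/z$ with $\hat s$ holomorphic, so the Hopf differential has at most a double pole. By (F3), so does $S(g)$. Hence $g$ is a quotient of solutions of an equation with a regular singular point. Its monodromy is a rotation, so up to a rotation $g$ is $z^\lambda$ times a meromorphic function, with $\lambda$ real. Its spherical area near the end is therefore finite.

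For (3), the monodromy of $F$ along a loop $\tau$ is $I+c\int_\tau\alpha+O(c^2)$, and $\int_\tau\alpha$ is a fixed imaginary multiple of the flux. Two independent flux vectors thus give non-commuting matrices for small $c\ne0$.
\end{proof}

\begin{remark}
Propositions~\ref{large} and \ref{dualdef} show that every $f_0$ also has a conformal deformation on $M$ itself with regular ends. The degree of the Gauss map then increases, and we make no claim about the total curvature. We do not know whether $P$ can always be taken empty in Theorem~\ref{regular}.
\end{remark}

We close with two cases in which $k=0$. Let $Q$ be the Hopf differential of $f_0$, and let $b_j$ be the branching order of $G$ at $e_j$. Then $\ord_{e_j}Q=b_j-m_j-1$.

\subsection{Surfaces of nullity three}\label{nul}
Suppose that $Q$ has a pole of order at least two at some $e_j$, as it does at a catenoid end. A non-zero linear function of $N$ vanishes at $e_j$ to order at most $b_j+1\le m_j$, so it violates \eqref{decay}. If all bounded Jacobi functions are linear functions of $N$, it follows that $k=0$.

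\subsection{Genus zero with at most three ends}
We claim that $k=0$ for all such surfaces, whatever their total curvature. For $u\in\mathcal J$ put
\[
 Q_u=\bigl(u_{zz}-(\log\Lambda)_zu_z\bigr)dz^2 .
\]
By \eqref{jac} and $(\log\Lambda)_{z\bar z}=-\Lambda/2$, this differential is holomorphic away from the branch points of $G$. At the branch points in $M$, which are zeros of $Q$, it has at most simple poles. By \eqref{decay} it vanishes to order at least $m_j-1$ at $e_j$.

So $Q_uQ$ is a quartic differential on the sphere with at most three poles, each at most double. A non-zero quartic differential on the sphere has degree $-8$, so $Q_u=0$. Then $uN+\nabla u$ is constant, where $\nabla$ is the gradient in the spherical metric. Hence $u$ is a linear function of $N$. Since $Q$ has degree $-4$, it has a pole of order at least two at some end. As in Section~\ref{nul}, $u=0$.

\section{Appendix}

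We identify $H^1(M;\su)^\Gamma$ with the space of equivariant linear maps from $H_1=H_1(M;\R)$ to $V=\su$.

\begin{lemma}\label{app}
If $\chi(M)<0$, some equivariant linear map $H_1\to V$ has rank at least two.
\end{lemma}

\begin{proof}
For a $\Gamma$-stable subspace $W\subset V$, put $h(W)=\dim\Hom_\Gamma(H_1,W)$. We first show that
\begin{equation}\label{ineq}
 h(W)>\dim W^\Gamma\qquad\text{if }\dim W\ge2 .
\end{equation}
By the Lefschetz formula for maps of finite order,
\[
 |\Gamma|\bigl(\dim W^\Gamma-h(W)\bigr)=\sum_{\gamma\in\Gamma}\chi(\operatorname{Fix}\gamma)\,\tr(\gamma|_W).
\]
An anti-holomorphic $\gamma$ with fixed points fixes a union of arcs and circles, and it acts on $V$ as a half-turn. Its contribution is therefore non-positive.

Let $\Gamma^+$ be the holomorphic subgroup. The stabilizer $\Gamma_q^+$ of $q\in M$ is cyclic, of order $n_q$ say, and it acts faithfully on $V$ by rotations about an axis. So $\Gamma^+$ contributes
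\[
 \chi(M)\dim W+\sum_{n_q>1}\bigl(n_q\dim W^{\Gamma_q^+}-\dim W\bigr).
\]
If $\dim W=2$, then $\dim W^{\Gamma_q^+}$ is at most $1$ for $n_q=2$ and is $0$ for $n_q\ge3$. The total is then negative.

If $W=V$, the Riemann--Hurwitz formula shows that the total is $|\Gamma^+|(3\chi(\Sigma)-2l)$. Here $\Sigma=M/\Gamma^+$ and $l$ is the number of branch values. We have $\chi(\Sigma)\le1$. Since $\chi(M)<0$, we have $l\ge2$ if $\chi(\Sigma)=1$, and $l\ge1$ if $\chi(\Sigma)=0$. So the total is again negative, which proves \eqref{ineq}.

If $V$ has an irreducible summand $W$ of dimension at least two, then \eqref{ineq} gives an equivariant map onto $W$. Otherwise $V$ is a sum of three lines whose characters take the values $\pm1$ and have trivial product. There are three cases.
\begin{itemize}
\item The characters are distinct. By \eqref{ineq}, at least two of them occur in $H_1$.
\item They are all trivial. By \eqref{ineq} for a plane, the trivial character occurs at least twice in $H_1$.
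\item They are $1,\epsilon,\epsilon$ with $\epsilon\ne1$. Apply \eqref{ineq} to $\epsilon\oplus\epsilon$ and to $1\oplus\epsilon$. Then either $\epsilon$ occurs at least twice in $H_1$, or both $\epsilon$ and $1$ occur.
\end{itemize}
In each case there is an equivariant map of rank at least two.
\end{proof}

\begin{thebibliography}{RUY2}
\bibitem[ACH]{ACH} A. Alarc\'on, I. Castro-Infantes and J. Hidalgo, \emph{Complete CMC-1 surfaces in hyperbolic space with arbitrary complex structure}, arXiv:2306.14482.
\bibitem[AL]{AL} A. Alarc\'on and F. J. L\'opez, \emph{Algebraic approximation and the Mittag-Leffler theorem for minimal surfaces}, Anal. PDE 15 (2022); arXiv:1906.01915.
\bibitem[Br]{Br} R. Bryant, \emph{Surfaces of mean curvature one in hyperbolic space}, Ast\'erisque 154--155 (1987), 321--347.
\bibitem[CS]{CS} C. J. Costa and V. F. Sousa Neto, \emph{Mean curvature 1 surfaces of Costa type in hyperbolic three-space}, Tohoku Math. J. 53 (2001), 617--628.
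\bibitem[EK]{EK} N. Ejiri and M. Kotani, \emph{Index and flat ends of minimal surfaces}, Tokyo J. Math. 16 (1993).
\bibitem[JM]{JM} L. P. Jorge and W. H. Meeks III, \emph{The topology of complete minimal surfaces of finite total Gaussian curvature}, Topology 22 (1983).
\bibitem[KMP]{KMP} R. Kusner, R. Mazzeo and D. Pollack, \emph{The moduli space of complete embedded constant mean curvature surfaces}, Geom. Funct. Anal. 6 (1996).
\bibitem[KS]{KS} R. Kusner and N. Schmitt, \emph{The spinor representation of minimal surfaces}, preprint, 1995.
\bibitem[MR]{MR} S. Montiel and A. Ros, \emph{Schr\"odinger operators associated to a holomorphic map}, in Lecture Notes in Math. 1481, Springer, 1991.
\bibitem[PP]{PP} F. Pacard and F. A. A. Pimentel, \emph{Attaching handles to Bryant surfaces}, arXiv:math/0112224.
\bibitem[PR]{PR} J. P\'erez and A. Ros, \emph{The space of properly embedded minimal surfaces with finite total curvature}, Indiana Univ. Math. J. 45 (1996).
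\bibitem[Pi]{Pi} G. P. Pirola, \emph{Monodromy of constant mean curvature surface in hyperbolic space}, Asian J. Math. 11 (2007); arXiv:math/0611611.
\bibitem[RUY1]{RUY1} W. Rossman, M. Umehara and K. Yamada, \emph{Irreducible constant mean curvature 1 surfaces in hyperbolic space with positive genus}, Tohoku Math. J. 49 (1997); arXiv:dg-ga/9709008.
\bibitem[RUY2]{RUY2} W. Rossman, M. Umehara and K. Yamada, \emph{Mean curvature 1 surfaces in hyperbolic 3-space with low total curvature I}, Hiroshima Math. J. 34 (2004), 21--56.
\bibitem[Tr]{Tr} M. Traizet, \emph{An embedded minimal surface with no symmetries}, J. Differential Geom. 60 (2002).
\bibitem[UY1]{UY1} M. Umehara and K. Yamada, \emph{Complete surfaces of constant mean curvature-1 in the hyperbolic 3-space}, Ann. of Math. 137 (1993), 611--638.
\bibitem[UY2]{UY2} M. Umehara and K. Yamada, \emph{A parametrization of the Weierstrass formulae and perturbation of complete minimal surfaces in $\R^3$ into the hyperbolic 3-space}, J. Reine Angew. Math. 432 (1992).
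\bibitem[UY3]{UY3} M. Umehara and K. Yamada, \emph{A duality on CMC-1 surfaces in hyperbolic space, and a hyperbolic analogue of the Osserman inequality}, Tsukuba J. Math. 21 (1997), 229--237.
\bibitem[Ya]{Ya} S.-D. Yang, \emph{A connected sum construction for complete minimal surfaces of finite total curvature}, Comm. Anal. Geom. 9 (2001).
\bibitem[Yu]{Yu} Z. Yu, \emph{Value distribution of hyperbolic Gauss maps}, Proc. Amer. Math. Soc. 125 (1997).
\end{thebibliography}

\end{document}
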